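\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cF}{{\cal F}}
\title{Separation of Variables for the Kowalevskaya Top\\ in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\noindent
We integrate Perelomov's multidimensional Kowalevskaya top in hyperelliptic quadratures. For every $n\ge2$ and every coadjoint orbit of $e(n+1)$, $so(n+2)$ or $so(n+1,1)$ on which the force field is present, the reduced system has a $2\times2$ Lax representation with a spectral parameter and canonical separation variables. The genus of the curve equals the number of degrees of freedom.
\end{abstract}

\noindent
Kowalevskaya [1] found the missing integral of her top, and she also reduced the motion to quadratures on a curve of genus two. Perelomov [2] extended the first of these results to a body in ${\mathbb R}^{n+1}$. He gave an $n\times n$ Lax matrix without a spectral parameter and announced complete integrability, also for the analogous system on $so(n+2)$. Reyman and Semenov-Tian-Shansky [3,4] included the Euclidean system in the family of $so(p,q)$ tops, which have a Lax pair with a spectral parameter, of order $2n+1$ in this case. For deformations of that pair see [5,6].

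The second result is well understood for $n=2$. The Kowalevskaya variables commute [7], they extend to $so(4)$ [8], and they are related to the Neumann system [9] and to a $2\times2$ Lax matrix [10]. The complex invariant tori are described in [4,11,12]. For $n>2$ we know of no separation of variables. In this note we construct one for all $n$, on singular as well as generic orbits.\footnote{The $2\times2$ system at which we arrive is that of Jacobi and Mumford [13]. The matrix $T(u)$ of Section 3 is the classical form of Olshanski's centralizer construction [14], and its dressing by $G(u)$ is in the spirit of Sklyanin [15]. Section 4 rests on a theorem of Panyushev and Yakimova [16] and follows their method of degeneration to nilpotent orbits.}

\medskip
{\bf 1.} Fix $n\ge2$ and $\kappa\in{\mathbb R}$, and let $\eta=\diag(1,\dots,1,\kappa)$ be of order $n+2$. The phase space consists of the real skew matrices
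\[
X=\begin{pmatrix}\hat l&p\\-p^T&0\end{pmatrix},\qquad
\hat l=\begin{pmatrix}l&\nu\\-\nu^T&0\end{pmatrix},\qquad l\in so(n),
\]
with the Poisson bracket
\begin{equation}\label{br}
\{F,X\}=X\Omega\eta-\eta\Omega X,\qquad\text{where }\ dF=-\tfrac12\tr(\Omega\,dX),\quad \Omega^T=-\Omega .
\end{equation}
This is the Lie--Poisson bracket of $e(n+1)$, $so(n+2)$ or $so(n+1,1)$ for $\kappa=0$, $\kappa>0$ or $\kappa<0$. The top is the system $\dot X=\{H,X\}$ with
\[
H=\sum_{i<j\le n}l_{ij}^2+\tfrac12|\nu|^2+\gamma p_n,\qquad\gamma\in{\mathbb R}.
\]
Let $e$ be the last basis vector of ${\mathbb R}^n$, let $\bar p=(p_1,\dots,p_n)^T$, and put
\[
L=-l^2+\nu\nu^T+\gamma(e\bar p^T+\bar pe^T)-\kappa\gamma^2ee^T .
\]
For $\kappa=0$ this is the Lax matrix of [2]. The group $SO(n-1)$ preserves $H$, and its momentum $k$ is the upper left block of $X$ of order $n-1$. We write $z=u^2$ throughout and define three polynomials in $z$:
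\[
P=\det(z+L),\qquad Q=\gamma^2u^{-1}\det(u\eta-X)\det(u-k),\qquad R=zP+Q .
\]
Here $P=z^n+P_1z^{n-1}+\dots+P_n$ with $P_1=2H-\kappa\gamma^2$, and $\deg Q\le n$.

Let $\cO$ be a coadjoint orbit of the connected group. If $\kappa=0$ we assume that $p\ne0$ on $\cO$, since otherwise there is no field. Then $Q\ne0$ for $\gamma\ne0$. Let $K$ be the field of $SO(n-1)$-invariant rational functions on $\cO$. The coefficients of $Q$ commute with $K$. A \emph{reduced space} is a level set of $k$ in $\cO$ divided by the stabilizer of $k$. We denote by $2g$ its dimension at a generic point of $\cO$.

\medskip
{\bf 2.} Let $E_{ij}$ denote the matrix units. Our result is the following.

\medskip\noindent
{\bf Theorem.} {\em Let $n\ge2$, $\kappa$, $\gamma\ne0$ and the orbit $\cO$ be arbitrary.

{\rm(a)} The $P_j$ and the coefficients of the characteristic polynomials of the upper left corners of $k$ are in involution. They contain $\frac12\dim\cO$ independent functions on $\cO$.

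{\rm(b)} In $K[z]$ we have $PR=C^2\Phi$, where $C$ and $\Phi$ are monic and $\Phi$ has $2g+1$ simple roots. There are polynomials
\[
U=z^g+U_1z^{g-1}+\cdots,\qquad V=V_1z^{g-1}+\cdots,\qquad W=z^{g+1}+W_1z^g+\cdots
\]
in $K[z]$ with $V^2+UW=\Phi$, such that $\cA=\begin{pmatrix}V&W\\U&-V\end{pmatrix}$ satisfies
\begin{equation}\label{mum}
\{P(y),\cA(z)\}=2C(y)\Big[\frac{\cA(y)}{z-y}+U(y)E_{12},\ \cA(z)\Big].
\end{equation}
In particular $\dot\cA=[\cA,\ E_{21}+(z+W_1-U_1)E_{12}]$.

{\rm(c)} The roots $s_1,\dots,s_g$ of $U$ and the functions $\mu_i=C(s_i)V(s_i)/P(s_i)$ are local coordinates (possibly complex) at generic points of the generic reduced space. They satisfy
\begin{gather}
\{s_i,s_j\}=\{\mu_i,\mu_j\}=0,\qquad \{s_i,\mu_j\}=2(\mu_i^2-s_i)\delta_{ij},\label{can}\\
(\mu_i^2-s_i)P(s_i)=Q(s_i),\qquad
\dot s_i=\frac{2\sqrt{\Phi(s_i)}}{\prod_{j\ne i}(s_i-s_j)},\label{sep}
\end{gather}
where $\sqrt{\Phi(s_i)}=V(s_i)$. Thus the motion is linear on the Jacobian of the curve $\Gamma:\ \zeta^2=\Phi(z)$ of genus $g$.

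{\rm(d)} On a generic orbit $g=n$ and $C=1$. A generic complex level set of $\det(u\eta-X)$, $\det(u-k)$ and $P$, taken modulo $O(n-1)$, is birational to an Abelian variety. This variety is the unramified covering of degree $2^{n+1}$ of the Jacobian of $\Gamma$ obtained by adjoining $\sqrt{U(z_a)}$, where $z_0,\dots,z_n$ are the roots of $R$.}

\medskip
By (\ref{can}) the momenta conjugate to the $s_i$ are $\theta_i=\frac1{4\sqrt{s_i}}\log\frac{\mu_i-\sqrt{s_i}}{\mu_i+\sqrt{s_i}}$. So the Hamilton--Jacobi equation separates into
\[
s_iP(s_i)=Q(s_i)\sinh^2(2\sqrt{s_i}\,\theta_i),\qquad i=1,\dots,g.
\]
The proof occupies Sections 3--8.

\medskip
{\bf 3.} We first find a Lax pair of order three. Replacing $p$ by $\gamma p$ and $\kappa$ by $\gamma^2\kappa$, we may take $\gamma=1$ in the formulas. Write
\[
X=\begin{pmatrix}k&v\\-v^T&x\end{pmatrix},\qquad v=(v_1,v_2,v_3),\qquad x\in so(3),
\]
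so that $x_{12}=\nu_n$ and $x_{13}=p_n$. Let $\eta_3=\diag(1,1,\kappa)$. The Schur complement of $u-k$ in $u\eta-X$ is
\begin{gather*}
T(u)=u\eta_3-x+v^T(u-k)^{-1}v=u\sigma+\lambda,\\
\sigma=\eta_3+v^T(z-k^2)^{-1}v,\qquad \lambda=-x+v^Tk(z-k^2)^{-1}v .
\end{gather*}
Put $E=E_{31}$ and $G(u)=1+uE$, so that $G(u)G(t)=G(u+t)$. Define
\[
B(u)=G(u)T(u)G(-u)^T=u\Sigma(z)+\Lambda(z),\qquad \cL(z)=\Lambda\Sigma^{-1}.
\]
The matrix $\Sigma$ is symmetric and $\Lambda$ is skew. With $\tilde v=(v_1,v_2,v_3-kv_1)$, multiplication gives
\begin{gather}
\Sigma=\Sigma_0+\tilde v^T(z-k^2)^{-1}\tilde v,\qquad
\Sigma_0=\begin{pmatrix}1&0&0\\0&1&-\nu_n\\0&-\nu_n&\kappa-z-2p_n-|v_1|^2\end{pmatrix},\label{Sig}\\
w:=(\Lambda_{23},\Lambda_{31},\Lambda_{12})^T=(\lambda_{23}-z\sigma_{12},\ \lambda_{31}+z\sigma_{11},\ \lambda_{12})^T.\label{w}
\end{gather}

\noindent
{\bf Lemma 1.} {\em We have $P=-\det(z-k^2)\det\Sigma$, and the eigenvalues of $\cL$ are $0$ and $\pm\sqrt{R/P}$. The derivation $\partial=\{\log P(y),\,\cdot\,\}$ acts by
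\begin{equation}\label{lax3}
\partial\Sigma=N\Sigma+\Sigma N^T,\quad \partial\Lambda=N\Lambda+\Lambda N^T,\qquad N=2\Big(\frac{\cL(y)}{z-y}+E\cL(y)E\Big).
\end{equation}
Hence $\partial\cL=[N,\cL]$ and $\{P(y),P(z)\}=0$.}

\medskip\noindent
{\em Proof.} By (\ref{Sig}), $\det(z-k^2)\det\Sigma$ is the determinant of $\left(\begin{smallmatrix}z-k^2&\tilde v\\-\tilde v^T&\Sigma_0\end{smallmatrix}\right)$. Eliminate the unit $2\times2$ block of $\Sigma_0$ and change the sign of the last row. The result is
\[
z+\begin{pmatrix}-k^2+v_1v_1^T+v_2v_2^T&v_3-kv_1+\nu_nv_2\\ (v_3-kv_1+\nu_nv_2)^T&|v_1|^2+\nu_n^2+2p_n-\kappa\end{pmatrix}=z+L .
\]
Next, $\det(\xi\Sigma+\Lambda)=\xi^3\det\Sigma+\xi\,w^T\Sigma w$. At $\xi=u$ this equals $\det T=\det(u\eta-X)/\det(u-k)$. It follows that
\begin{equation}\label{mu}
-w^T\Sigma w/\det\Sigma=z+Q/P=R/P,
\end{equation}
which gives the eigenvalues.

Let $\Theta(u)=(u\eta-X)^{-1}$. Then $T^{-1}=\iota^T\Theta\iota$, where $\iota$ is the inclusion of the last three coordinates. Let $F$ be a function of $T(t)$ with $dF=\tr(Z\,dT(t))$. Its gradient in (\ref{br}) is $\Omega=\Omega_1-\Omega_1^T$, where
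\[
\Omega_1=\Theta(t)\iota\,T(t)ZT(t)\,\iota^T\Theta(t).
\]
The matrix $\Omega_1^T$ is obtained by replacing $(t,Z)$ with $(-t,Z^T)$. Also
\[
\{F,\Theta(u)\}=\Theta(u)\eta\Omega-\Omega\eta\Theta(u),\qquad
\Theta(t)\eta\Theta(u)=\frac{\Theta(t)-\Theta(u)}{u-t}.
\]
Hence $\Omega_1$ contributes $\big(T(t)ZT(u)-T(u)ZT(t)\big)/(u-t)$ to $\{F,T(u)\}$. Since $T(-t)=-T(t)^T$, the total is
\[
\{F,T(u)\}=M(u)T(u)+T(u)M(-u)^T,\qquad M(u)=\frac{T(t)Z}{u-t}+\frac{T(t)^TZ^T}{u+t}.
\]
Take $F=\log\det\Sigma(y)$ with $y=t^2$. Then $Z=t^{-1}G(-t)^T\Sigma(y)^{-1}G(t)$. The same equation holds for $B(u)$, with $M(u)$ replaced by
\begin{align*}
G(u)M(u)G(-u)&=\frac{G(u-t)\big(1+\cL(y)/t\big)G(t-u)}{u-t}\\
&\quad+\frac{G(u+t)\big(1-\cL(y)/t\big)G(-u-t)}{u+t}=\frac{2u}{z-y}+N .
\end{align*}
The scalar term is odd in $u$ and cancels from the equation, while $N$ is even. Separating the odd and even parts gives (\ref{lax3}), because $\det(y-k^2)$ commutes with the invariant matrix $B$. Finally $\tr N=0$, so $\partial\det\Sigma=0$. $\square$

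\medskip
{\bf 4.} Let $\cF_\gamma$ be the family in part (a). It is involutive by Lemma 1 and the $SO(n-1)$-invariance of $P$. We prove that it is complete on $\cO$ for every $\gamma$, including $\gamma=0$. It suffices to find one point of the complexified orbit at which its Hamiltonian fields have rank $\frac12\dim\cO$. We use two known results.
\begin{itemize}
\item {[16, Theorem 5.8]}. On every adjoint orbit of $so(m,{\mathbb C})$ the Gelfand--Tsetlin functions, that is, the invariants of the upper left corners, contain half as many independent functions as the dimension of the orbit.
\item {[17, \S3]}. For every adjoint orbit of a complex reductive Lie algebra there is a nilpotent orbit of the same dimension, each point of which is a limit $\lim t_jX_j$ with $X_j$ in the given orbit and $t_j\to0$.
\end{itemize}
For $\gamma=0$ the matrix $L$ is the upper left block of $-\hat l^2$. The last diagonal entry of $(z-\hat l^2)^{-1}$ is $\det(u-l)/(u\det(u-\hat l))$. Therefore
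\begin{equation}\label{GT}
P|_{\gamma=0}=u^{-1}\det(u-\hat l)\det(u-l).
\end{equation}
So the Gelfand--Tsetlin functions of $\hat l$ are algebraic over $\cF_0$, and $\cF_0$ is complete on every complex orbit when $\kappa\ne0$.

The same holds for $\kappa=0$ on every complex orbit with $p^Tp\ne0$. To see this, put $p'=(\alpha+\hat l)p$ with a constant $\alpha$.\footnote{This is the Gell-Mann formula. For $n=2$ it was applied to the Kowalevskaya top in [6].} For $F=\xi^Tp'$, formula (\ref{br}) gives
\[
\{F,\hat l\}=\xi p'^T-p'\xi^T,\qquad \{F,p'\}=-(p^Tp)\,\hat l\xi .
\]
Thus $(\hat l,p)\mapsto(\hat l,p')$ is a Poisson map from the orbit to the space with $\kappa=-p^Tp$. It is an immersion wherever $\alpha+\hat l$ is invertible, so there it is a local isomorphism onto an orbit. It preserves $\cF_0$, which depends on $\hat l$ only.

Now let $\gamma$ be arbitrary. If $\kappa\ne0$, we have $P_j(tX;t\gamma)=t^{2j}P_j(X;\gamma)$. So the rank of $\cF_\gamma$ at $X_j$ equals the rank of $\cF_{t_j\gamma}$ at $t_jX_j$. For large $j$ this is at least the rank of $\cF_0$ at the limit point, which is $\frac12\dim\cO$ for a generic point of the nilpotent orbit.

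If $\kappa=0$, we use instead $P_j(t\hat l,p;t^2\gamma)=t^{2j}P_j(\hat l,p;\gamma)$. The complex orbit is determined by $p^Tp\ne0$ and by the orbit of the projection of $\hat l$ to $so(p^\perp)\cong so(n,{\mathbb C})$. Its dimension exceeds that of the latter orbit by $2n$. The second result above, applied to $so(n,{\mathbb C})$, shows that the limits of $(t_j\hat l_j,p_j)$ again contain an orbit of dimension $\dim\cO$. We conclude as before. This proves (a).

At a generic point, the fields of $\cF_\gamma$ span a Lagrangian subspace. It lies in the sum of the tangent space to the $SO(n-1)$-orbit and the span of the fields of the $P_j$. That sum is therefore coisotropic, and we obtain:
\begin{equation}\label{rank}
\text{for every $\gamma$, the fields of the $P_j$ have rank $g$ on the generic reduced space.}
\end{equation}
In other words, the derivations $\{P_j,\,\cdot\,\}$ of $K$ have rank $g$.

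\medskip
{\bf 5.} We now pass to matrices of order two. In Sections 5 and 6, $\gamma$ is either a non-zero number or an indeterminate. In the second case $K$ is replaced by $K(\gamma)$. Write $PR=C^2\Phi$ with $C$ and $\Phi$ monic and $\Phi$ free of multiple roots.

\medskip\noindent
{\bf Lemma 2.} {\em The polynomial $C$ divides $\{F,P\}$ for every $F\in K$, and $\deg\Phi\ge2g+1$.}

\medskip\noindent
{\em Proof.} Let $\delta=\{F,\,\cdot\,\}$, so that $\delta Q=0$ and $\delta R=z\,\delta P$. Let $\xi$ be a root of $PR$, of multiplicity $i$ in $P$ and $j$ in $R$. Applying $\delta$ lowers a multiplicity by at most one, and does not lower it if $\delta\xi=0$. Hence the order of $\delta P$ at $\xi$ is at least
\begin{itemize}
\item $\max(i,j-1)$ if $\xi=0$;
\item $i+j-1$ if $\xi\ne0$ and $ij=0$;
\item $\max(i,j)$ if $\xi\neq0$ and $ij\ne0$, since then $Q(\xi)=0$ and so $\delta\xi=0$.
\end{itemize}
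Each bound is at least $[(i+j)/2]$, so $C$ divides $\delta P$. By (\ref{rank}) the polynomials $\delta P$ span a space of dimension $g$, and their degrees are less than $n$. Hence $\deg C\le n-g$. $\square$

\medskip
Let $D=\diag(1,1,u)$. As $u\to\infty$, formulas (\ref{Sig})--(\ref{lax3}) give
\begin{equation}\label{as}
\begin{gathered}
D^{-1}\Sigma D^{-1}=\diag(1,1,-1)+O(u^{-1}),\qquad w=(O(1),\,z+O(1),\,O(1))^T,\\
D^{-1}\cL D=u(E_{13}+E_{31})+O(1),\qquad D^{-1}ND=O(u^{-1}).
\end{gathered}
\end{equation}
Define the \emph{weight} of a vector $f\in K(z)^3$ as the order of growth of $D^{-1}f$ in $u$:
\[
\wt f=\max(2\deg f_1,\ 2\deg f_2,\ 2\deg f_3-1).
\]
Let $\Pi=\{f:\ w^Tf=0\}$ be the image of $\Lambda$. For $f\in\Pi$, by (\ref{as}), the maximum is attained only at $f_1$ if the weight is even and only at $f_3$ if it is odd. Call $f$ \emph{monic} if that component has leading coefficient 1. By (\ref{as}), $\cL$ takes monic vectors of $\Pi$ to monic vectors of $\Pi$ and raises the weight by one.

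Let $f$ be the monic polynomial vector of least weight in $\Pi$. Let $h$ be one of least weight among those of the opposite parity, so that $\wt h=\wt f+1+2j$ with $j\ge0$. Cancelling leading terms shows that $f,h$ is a basis of the module $\Pi\cap K[z]^3$. This module is the kernel of a linear form, hence a direct summand of $K[z]^3$. So the matrix $\Psi_0=(f,h)$ has a polynomial left inverse. Since $\cL$ is traceless and has image in $\Pi$,
\begin{equation}\label{red}
\cL\Psi_0=\Psi_0\,\varphi\cA,\qquad \cA=\begin{pmatrix}V&W\\U&-V\end{pmatrix},\qquad \varphi^2(V^2+UW)=R/P,
\end{equation}
where $\varphi\in K(z)$, the polynomials $U,V,W$ have no common factor, and $U$ is monic. Comparing weights we find $\varphi U\sim z^{-j}$, $\varphi W\sim z^{j+1}$ and $\varphi V=O(1)$.

By (\ref{lax3}) the operator $N-\partial$ preserves $\Pi$. Hence $(N-\partial)\Psi_0=\Psi_0\widetilde N$ and $\partial(\varphi\cA)=[\widetilde N,\varphi\cA]$ for a $2\times2$ matrix $\widetilde N$. The left inverse of $\Psi_0$ shows that
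\[
\widetilde N=\frac{2\varphi(y)\cA(y)}{z-y}+(\text{a polynomial in }z).
\]
Both $N$ and $\partial$ lower the weights of $f$ and $h$, the former by (\ref{as}) and the latter because these vectors are monic. Therefore
\[
\deg\widetilde N_{11}<0,\qquad\deg\widetilde N_{22}<0,\qquad\deg\widetilde N_{21}\le-1-j,\qquad\deg\widetilde N_{12}\le j .
\]
The residue of $\widetilde N_{21}$ at $z=y$ is not zero. So $j=0$, and the polynomial part of $\widetilde N$ is a constant multiple of $E_{12}$. Put $m=\deg U$. Then $W$ is monic of degree $m+1$. Adding a multiple of $f$ to $h$ we make $\deg V<m$, and this fixes $h$.

We have $(\partial\varphi/\varphi)\cA=[\widetilde N,\cA]-\partial\cA$. The right side is polynomial in $z$ and the entries of $\cA$ are coprime, so $\partial\varphi/\varphi$ is a polynomial. It vanishes at infinity, hence $\partial\varphi=0$. The coefficient of $z^m$ in $\partial V$ is zero, which shows that the polynomial part of $\widetilde N$ is $2\varphi(y)U(y)E_{12}$. This is equation (\ref{mum}) with $\varphi P$ in place of $C$.

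These flows have rank at least $m$ on the coefficients of $\cA$. Indeed, take $m$ generic numbers $y_i$ and suppose that
\[
\sum_i\alpha_i\Big(\frac{\cA(y_i)}{z-y_i}+U(y_i)E_{12}\Big)
\]
commutes with $\cA(z)$. Then it equals $\psi(z)\cA(z)$, and $\psi\prod(z-y_i)$ is a polynomial by coprimality. The $(2,1)$ entry gives $\psi=O(z^{-m-1})$. So $\psi=0$ and all $\alpha_i=0$.

By (\ref{rank}) it follows that $m\le g$. On the other hand $\Phi$ divides $V^2+UW$ by (\ref{red}), so $m\ge g$ by Lemma 2. Hence $m=g$, $V^2+UW=\Phi$ and $\varphi P=C$. The equation for $\dot\cA$ is the coefficient of $y^{n-1}$ in (\ref{mum}). This proves (b).

\medskip
{\bf 6.} Let $U,V,W$ be any polynomials with the properties (b). They are coprime, because $\Phi$ has simple roots. So the flows have rank $g$ on $\cA$, as just shown. Given $U$ and $\Phi$, the congruence $V^2\equiv\Phi\pmod U$ has finitely many solutions of degree less than $g$. Hence the flows have rank $g$ on $U$ alone. In particular the $s_i$ are distinct, and none of them is a root of $PQR$. The $(2,1)$ entry of (\ref{mum}) gives
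\begin{equation}\label{dub}
\{P(y),s_i\}=4C(y)V(s_i)\prod_{j\ne i}\frac{y-s_j}{s_i-s_j}.
\end{equation}
Together with $V(s_i)^2=\Phi(s_i)$ this proves (\ref{sep}).

Choose coefficients $I_1,\dots,I_g$ of $P$ for which the derivations $\partial_a=\{I_a,\,\cdot\,\}$ are independent. The matrix $(\partial_as_i)$ is invertible, so $I_a,s_i$ are local coordinates on the reduced space. Let $\omega$ be its symplectic form, normalized so that its contraction with $\{F,\,\cdot\,\}$ is $dF$. Put
\[
\omega'=\sum_i\frac{d\mu_i\wedge ds_i}{2(\mu_i^2-s_i)}=\sum_i\frac{ds_i\wedge(dP)(s_i)}{4C(s_i)V(s_i)} .
\]
Here $dP$ is taken coefficientwise, and the equality follows from (\ref{sep}). By Lemma 2, $dP/C$ is a polynomial of degree less than $g$. So (\ref{dub}) and Lagrange interpolation show that the contraction of $\omega'$ with $\{P(y),\,\cdot\,\}$ is $dP(y)$. The closed form $\omega-\omega'$ is therefore annihilated by all the $\partial_a$:
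\[
\omega-\omega'=\tfrac12\sum\beta_{ab}\,dI_a\wedge dI_b,\qquad \partial_c\beta_{ab}=0 .
\]
The $s_i$ commute with respect to $\omega'$. Inverting $\omega$ we obtain
\begin{equation}\label{ss}
\{s_i,s_j\}=\sum_{a,b}\beta_{ab}\,\partial_as_i\,\partial_bs_j .
\end{equation}
This determines the $\beta_{ab}$ symmetrically in the roots, so they lie in $K$. Part (c) amounts to $\omega=\omega'$. By (\ref{ss}) it is equivalent to
\begin{equation}\label{UU}
\{U(y),U(z)\}=0 .
\end{equation}

\medskip
{\bf 7.} We prove (\ref{UU}) by reversing time. Let $\gamma$ first be an indeterminate, and let $U$ be the polynomial of Section 5. Put
\[
\rho_0=\diag\big((-1)^j\big)_{j=1}^{n-1},\qquad \rho_1=\rho_0\oplus1,\qquad \rho=\rho_1\oplus(-1)^n,
\]
and let $\tau(\hat l,p)=(-\rho\hat l\rho,\ \rho p)$. This map reverses the Poisson bracket. Let $J_\gamma=(\det(u-k),P)$.

\medskip\noindent
{\bf Lemma 3.} {\em Every value of $J_0$ on $\cO$ is taken at a fixed point of $\tau$ in $\cO$.}

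\medskip\noindent
{\em Proof.} We use the following observation. Let a real skew matrix $a$ anticommute with an orthogonal involution $b$, and let $\delta=\pm1$ satisfy $\delta\tr b\ge0$. Then any vector can be moved into the $\delta$-eigenspace of $b$ by an orthogonal matrix commuting with $a$. Indeed, the centralizer of $a$ is a product of groups acting transitively on the spheres in the eigenspaces of $a^2$. On each eigenspace other than $\ker a$, the two eigenvalues of $b$ have equal multiplicity. If $\ker a\ne0$, it contains a $\delta$-eigenvector by the trace condition.

Take a point of $\cO$. Conjugating by $O(n-1)$ we make $k$ anticommute with $\rho_0$. Now apply the observation three times, acting each time on the whole of $X$.
\begin{itemize}
\item With $(a,b,\delta)=(k,\rho_0,-1)$ we arrange $\rho_0v_1=-v_1$. Then $l$ anticommutes with $\rho_1$.
\item With $(l,\rho_1,(-1)^{n+1})$ we arrange $\rho_1\nu=(-1)^{n+1}\nu$. Then $\hat l$ anticommutes with $\rho$.
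\item With $(\hat l,\rho,1)$ we arrange $\rho p=p$.
\end{itemize}
The traces of $\rho_0,\rho_1,\rho$ are $0,1,0$ for odd $n$ and $-1,0,1$ for even $n$, so the observation applies. The new point is fixed by $\tau$. The characteristic polynomials of $k$, $l$, $\hat l$ have not changed, so by (\ref{GT}) neither has $J_0$. If the total transformation is not in $SO(n+1)$, we compose it with $\diag(-1,1,\dots,1)$, which commutes with $\tau$ and preserves $J_0$. The point then lies in $\cO$. $\square$

\medskip
In particular $\tau$ preserves $\cO$. With $S=\diag(1,(-1)^n,-1)$ we have $T\circ\tau=ST^TS$ and $SES=-E$. Hence
\[
\Sigma\circ\tau=S\Sigma S,\qquad \Lambda\circ\tau=-S\Lambda S .
\]
The normalized basis $f,h$ becomes $\pm Sf,\mp Sh$. So $\tau$ preserves $P$ and $U$ and changes the sign of $V$. By (\ref{ss}),
\begin{equation}\label{odd}
\beta_{ab}\circ\tau=-\beta_{ab}.
\end{equation}

A real skew matrix is determined up to orthogonal conjugacy by its characteristic polynomial. So, locally and modulo $SO(n-1)$, a generic level set of $J_\gamma$ is a level set of $P$ in a reduced space. By (\ref{rank}) this has two consequences. The generic rank of $J_\gamma$ on $\cO$ is the same for all $\gamma$, including $\gamma=0$. Also, the $\beta_{ab}$ are locally constant on generic level sets.

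By Lemma 3 and Sard's theorem, $J_0$ attains its generic rank at some fixed point $X_0$ of $\tau$. The map $(J_\gamma,\gamma)$ then has constant rank near $(X_0,0)\in\cO\times{\mathbb R}$. In a small neighbourhood its level sets are connected, so there the $\beta_{ab}$ are functions of $(J_\gamma,\gamma)$. Since $\tau$ fixes $(X_0,0)$ and preserves this map, $\beta_{ab}\circ\tau=\beta_{ab}$. With (\ref{odd}) this gives $\beta_{ab}=0$. So (\ref{UU}) holds over $K(\gamma)$.

It remains to specialize $\gamma$ to a given value $\gamma_0\ne0$. By Gauss's lemma the coefficients of $C$ and $\Phi$ lie in $K[\gamma]$. We claim that $U,V,W$ have no pole at $\gamma_0$. Since $V=-\frac12\{H,U\}$, the order of the pole of $V_j$ is at most that of $U_j$. Suppose that some $U_j$ or $W_j$ has a pole. Let $\alpha>0$ be the least number such that the poles of $U_j$ and $W_j$ have order at most $j\alpha$ for all $j$. In $V^2+UW=\Phi$ replace $z$ by $(\gamma-\gamma_0)^{-\alpha}z$, multiply by $(\gamma-\gamma_0)^{(2g+1)\alpha}$, and let $\gamma\to\gamma_0$. The term $V^2$ disappears and we get $\bar U\bar W=z^{2g+1}$. Here $\bar U$ and $\bar W$ are monic and, by the choice of $\alpha$, are not both powers of $z$. This is impossible.

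So the identities $PR=C^2\Phi$, $V^2+UW=\Phi$, (\ref{mum}) and (\ref{UU}) specialize to $\gamma_0$. The specialized $\Phi$ has degree $2g+1$, so its roots are simple by Lemma 2. Thus the specialized polynomials satisfy (b), and by Section 6 they satisfy (c).

\medskip
{\bf 8.} Finally we consider generic orbits, again with $\gamma=1$. The group $SO(n-1)$ acts locally freely at generic points, and the dimension count of [2] gives
\[
2g=\tfrac12(n+1)(n+2)-\big[\tfrac n2\big]-1-\tfrac12(n-1)(n-2)-\big[\tfrac{n-1}2\big]=2n .
\]
Hence $C=1$ and $\Phi=PR$. Write $n-1=2r+\varepsilon$ with $\varepsilon\in\{0,1\}$, and $\det(z-k^2)=z^\varepsilon\chi^2$. Generically $\chi$ has $r$ simple non-zero roots. By (\ref{w}), $\hat w=\chi w$ is a polynomial vector and $\hat w_2$ is monic of degree $r+1$. Its components are generically coprime, as one sees by taking $v_2=v_3=0$, $\nu_n\ne0$ and $v_1$ generic.

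The vector $f\times h$ is parallel to $w$ and also has coprime components. Its second component has degree $\wt f+1$ and leading coefficient $\pm1$. Therefore
\[
f\times h=\pm\hat w,\qquad \wt f=r,\qquad \Lambda=\pm(fh^T-hf^T)/\chi .
\]
From (\ref{red}) we now get
\begin{equation}\label{gram}
\Psi_0^T\Sigma^{-1}\Psi_0=(-1)^r\frac\chi P\begin{pmatrix}U&-V\\-V&-W\end{pmatrix},
\end{equation}
the sign being fixed by (\ref{as}). This gives the separation variables explicitly:
\[
U=(-1)^r\,\frac P\chi\,f^T\Sigma^{-1}f,
\]
where $f$ is the unique monic polynomial solution of weight $r$ of the linear equation $\hat w^Tf=0$. By Cramer's rule this $U$ agrees with the specialization of Section 7.

To invert the construction, put $Y=z^\varepsilon\Sigma\hat w$. At a non-zero eigenvalue of $k$ the residue of $B(u)$ has the form $ab^T$. At the corresponding root of $\chi$, the residue of $\Sigma$ is a multiple of $ab^T+ba^T$ and $\hat w$ is a multiple of $a\times b$. So $Y$ is a polynomial. By (\ref{mu}), $\hat w^TY=R$. Hence the matrix $\Psi=(f,h,Y)$ has determinant $\pm R$, and
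\[
\Psi_0^T\Sigma^{-1}Y=0,\qquad Y^T\Sigma^{-1}Y=z^\varepsilon R .
\]
Together with (\ref{gram}) this gives
\begin{equation}\label{inv}
\Sigma=\frac{(-1)^r}{\chi R}\,\Psi_0\begin{pmatrix}W&-V\\-V&-U\end{pmatrix}\Psi_0^T+\frac{YY^T}{z^\varepsilon R}.
\end{equation}
At a root $z_a$ of $R$ we have $Y=q_a'f+q_ah$ for some $q_a,q_a'$. Generically $z_a\chi(z_a)\ne0$, because $Q(0)\neq0$, $\chi$ divides $Q$, and $P$ and $R$ are coprime. So $\Sigma$ is regular at $z_a$, and (\ref{inv}) forces
\[
q_a^2=(-1)^rz_a^\varepsilon\,U(z_a)/\chi(z_a),\qquad q_a'=q_aV(z_a)/U(z_a).
\]
Thus $(U,V,q_0,\dots,q_n)$ is a rational map from the level set to the covering in part (d).

This map is generically injective modulo $O(n-1)$. Let two generic points have the same image, with matrices $\Psi$ and $\Psi'$. These matrices have the same kernel at each $z_a$, so $\Xi=\Psi'\Psi^{-1}$ is a polynomial. By (\ref{as}) the columns of $D^{-1}\Psi$ and of $D^{-1}\Psi'$ are asymptotic to the three coordinate vectors, in the same order, multiplied by $u^r$, $u^{r+1}$ and $z^{r+1+\varepsilon}$. So $D^{-1}\Xi D=1+O(u^{-1})$, which means that $\Xi=1+c_1E_{31}+c_2E_{32}$ with constants $c_1,c_2$.

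By (\ref{inv}) and the formula for $\Lambda$ we have $\Sigma'=\Xi\Sigma\Xi^T$ and $\Lambda'=\Xi\Lambda\Xi^T$. At both points $\Sigma_{13}$ and $\Sigma_{23}-\Lambda_{12}$ vanish at infinity, by (\ref{Sig}) and (\ref{w}). This gives $c_1=c_2=0$, so $T'=T$. We may conjugate $k'$ to $k$. Then the constant term of $T$ determines $x$, and its residues determine $v$ up to the centralizer of $k$ in $O(n-1)$. This proves injectivity.

The pair $(U,V)$ gives birational coordinates on the Jacobian of $\Gamma$. Each $U(z_a)$ is a constant times the square of a quotient of theta functions [13, Ch.~IIIa], so the covering is unramified. A product of distinct $U(z_a)$ is a square only if the corresponding product of the $z-z_a$ is a square on $\Gamma$. This is impossible, since it involves at most $n+1$ of the $2n+1$ finite branch points. So the covering is connected of degree $2^{n+1}$, and is an Abelian variety. Every component of a generic level set has dimension $n$ modulo $O(n-1)$, and so dominates the covering. By injectivity there is only one component and the map is birational. The theorem is proved. $\square$

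\medskip
We close with some remarks.
\begin{enumerate}
\item For $n=2$, $\Phi=P(zP+Q)$ is the Kowalevskaya quintic up to an affine change of $z$, and $f=(1,0,-\dot\nu_2/\nu_2)^T$. The separated equations are those of [7,8,10], and the degree $2^{n+1}=8$ agrees with [11].
\item On singular orbits the genus may drop. Take $n=3$, $\kappa=0$, $\gamma=1$ and the orbit $T^*S^3$, on which $\hat l=p\xi^T-\xi p^T$. Then $Q=|p|^2z(z+k_{12}^2)$ and $P(0)=-|p|^2k_{12}^2$. So $z^2$ divides $R$, and we have $C=z$ and $g=2$.
\item By (d), along a generic trajectory all $O(n-1)$-invariant rational functions of $X$ are Abelian functions of time.
\item The theorem concerns the generic points of each orbit. We have not described the singular level sets. Nor have we treated the systems on other symmetric spaces suggested in [2].
\end{enumerate}

\end{document}
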